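\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\FTBFS}{\mbox{\tt FT-BFS}}
\newcommand{\Prune}{\mbox{\sf Prune}}

\title{Minimal Dual Failure BFS Structures Are Sparse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{dual failure} \FTBFS\ structure of an unweighted graph $G$ is a
subgraph that retains all distances from a source $s$ when any two edges
fail. Parter (2015) proved that $O(n^{5/3})$ edges always suffice, which is
tight, and Gupta and Khan (2017) simplified the analysis. We give a short
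self-contained proof of this theorem, with no tie-breaking rules and no case
analysis over types of replacement paths. It shows that \emph{every}
inclusion-minimal structure has at most $7n^{5/3}$ edges, so it is enough to
delete redundant edges in an arbitrary order. The analysis is one double
counting argument, and it applies unchanged to directed graphs.
\end{abstract}

\section{Introduction}

\paragraph{Background and motivation.}
A breadth-first search (BFS) tree provides shortest routes from a source $s$
using fewer than $n$ edges, but one failed edge may destroy these routes.
Parter and Peleg \cite{PP13} asked how many edges are needed to keep exact
distances from $s$ despite failures, and showed that for one failure the
worst-case answer is $\Theta(n^{3/2})$. For two failures, Parter \cite{Par15}
proved that it is $\Theta(n^{5/3})$. Her upper bound selects replacement
paths by careful tie-breaking, studies the ways in which two detours can be
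arranged, and bounds five classes of paths separately.

The simplest proof we know of is due to Gupta and Khan \cite{GK17}, who also
handle directed graphs, vertex failures and multiple sources. They keep the
preferred paths and the prescribed order of processing failures. After
treating the case where both faults lie on the original shortest path, they
bound three further classes (non-standard, long standard and short standard
paths), using disjointness of suffixes, convergence of detours, and a lemma on
distinct path lengths. Directed graphs require an additional argument. Bodwin,
Grandoni, Parter and Vassilevska Williams \cite{BGPV17} have a simple
construction for any number of faults, but for two faults it gives only
$\widetilde O(n^{7/4})$ edges.

\paragraph{Contributions.}
We give a new proof of the main theorem of \cite{Par15}, in the following
stronger form.

\begin{theorem}[Upper bound for dual failure FT-BFS]\label{thm:main}
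Let $G$ be an unweighted $n$-vertex graph, undirected or directed, and let $s$
be a vertex of $G$. Every minimal dual failure \FTBFS\ structure of $G$ with
respect to $s$ has at most $7n^{5/3}$ edges. Such a structure can be computed
in polynomial time.
\end{theorem}

The proof, in Section~\ref{sec:analysis}, uses no outside results. We do not
revisit the lower bound and approximation algorithm of \cite{Par15}, or the
multi-source bound of \cite{GK17}.

\paragraph{Techniques and proof outline.}
Fix a target $v$ and a shortest $s$--$v$ path $\pi$. We count the edges at $v$
that some pair of faults makes unavoidable. Recall the count for a single
fault \cite{PP13}: each such edge outside $\pi$ ends a detour from $\pi$ to
$v$, and $m$ of these detours have total length $\Omega(m^2)$. As they are
disjoint, $m=O(\sqrt n)$.

With two faults the detours need not be disjoint, but we show that the same
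count survives. Remove the edges of $\pi$, grow one BFS tree $T$ from $v$, and
discard the $O(n^{2/3})$ edges at $v$ whose branch of $T$ is large or touches
$\pi$. For each of the $m$ remaining edges we choose a detour so that
\begin{enumerate}
\item every vertex other than $v$ lies on $O(n^{1/3})$ detours
      (Lemma~\ref{lem:overlap}), and
\item no three detours give $s$--$v$ routes of the same length
      (Lemma~\ref{lem:cost}).
\end{enumerate}
The total length of the detours is then $O(n^{4/3})$ by the first property and
$\Omega(m^2)$ by the second. Hence $m=O(n^{2/3})$.

Several ingredients have earlier sources. Charging last edges to their target
comes from \cite{PP13}, and working with a minimal subgraph is standard for
distance preservers (see, e.g., \cite{BV21}). Removing shortest paths in order
to dispose of one fault is used in \cite{BGPV17}. The fact that a fault close
to the target has few possible positions on a shortest path is exploited in
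\cite{GK17,PP25}. Lemma~\ref{lem:cost} is a counterpart of the distinct-lengths
lemma of \cite{Par15}, which is also used in \cite{GK17}, and our choice of the
lowest possible fault on $\pi$ mirrors the order in which those papers process
failures. The simplification comes from bounding the overlap of entire
detours, instead of extracting disjoint pieces from them, and from a direct
proof of Lemma~\ref{lem:cost} that needs no preferred paths.

\section{Notation}

Graphs are simple and unweighted. In a directed graph, all walks follow the
edge directions. We write $|P|$ for the number of edges of a walk $P$,
$P[x,y]$ for the part of a path $P$ from $x$ to $y$, and $P\circ Q$ for
concatenation. The distance from $x$ to $y$ in $G$ is $\dist(x,y,G)$, which is
infinite if there is no $x$--$y$ path.

A spanning subgraph $H\subseteq G$ is a \emph{dual failure} \FTBFS\
\emph{structure} with respect to $s$ if
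\[
\dist(s,v,H\setminus F)=\dist(s,v,G\setminus F)
\qquad\text{for all } v\in V(G) \text{ and } F\subseteq E(G),\ |F|\le 2 .
\]
It is \emph{minimal} if the removal of any one edge destroys this property.

An edge $a$ is \emph{essential for $v$} in a graph $G$ if there is a set $F$ of
at most two edges such that $G\setminus F$ contains an $s$--$v$ path, and every
shortest $s$--$v$ path in $G\setminus F$ ends with $a$.

\section{Description and Analysis of Algorithm \Prune}\label{sec:analysis}

\paragraph{Algorithm \Prune.}
Start with $H=G$ and scan the edges once, in any order. Delete the current edge
from $H$ whenever the result is still a dual failure \FTBFS\ structure of $G$.

\subsection{Correctness}

Each test takes $O(|E(G)|^2)$ BFS computations, so the algorithm runs in
polynomial time. Its output is a dual failure \FTBFS\ structure by
construction. The output is also minimal, because an edge that cannot be
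deleted at some moment cannot be deleted from a smaller subgraph later.

\begin{observation}\label{obs:minimal}
Every edge of a minimal dual failure \FTBFS\ structure $H$ is essential, in the
graph $H$, for some vertex.
\end{observation}

\begin{proof}
Let $a\in E(H)$. By minimality, there are a vertex $x$ and a set $F$ of at most
two edges such that removing $a$ increases the $s$--$x$ distance in
$H\setminus F$. So this distance is finite, and all shortest $s$--$x$ paths in
$H\setminus F$ use $a$. Take one such path $P$, and let $v$ be the vertex that
it enters through $a$. Any shortest $s$--$v$ path in $H\setminus F$ can replace
$P[s,v]$, and therefore uses $a$. Since $a$ is incident to $v$, it is the last
edge of that path.
\end{proof}

It remains to prove the following lemma, which we will apply to the graph $H$.

\begin{lemma}\label{lem:main}
In any $n$-vertex graph $G$ with source $s$, at most $7n^{2/3}$ edges are
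essential for any one vertex $v$.
\end{lemma}

\subsection{Structural properties of detours}

Fix a vertex $v\ne s$ reachable from $s$; other vertices have no essential
edges. Let $\pi=[s=u_0,u_1,\dots,u_d=v]$ be a shortest $s$--$v$ path, and put
\[
G'=G\setminus E(\pi), \qquad k=n^{1/3}.
\]
Let $T$ be a tree of shortest paths \emph{to} $v$ in $G'$, spanning the
vertices that can reach $v$ in $G'$. Write $T(w)$ for the tree path from $w$ to
$v$. If $t$ is the first edge of $T(w)$, let $\depth(t)=|T(w)|$. The
\emph{branch} $B(a)$ of an edge $a$ is the set of vertices $w\neq v$ for which
$T(w)$ ends with $a$. The branches are pairwise disjoint, and if $w\in B(a)$
then all of $T(w)$ except $v$ lies in $B(a)$.

Call an edge $a$ \emph{regular} if it is essential for $v$, it is not on $\pi$,
and its branch has at most $k$ vertices, none of them on $\pi$.

\begin{observation}\label{obs:regular}
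At most $k^2+k+1$ of the edges essential for $v$ are not regular.
\end{observation}

\begin{proof}
Only the last edge of $\pi$ can be both essential for $v$ and on $\pi$. At most
$n/k=k^2$ branches have more than $k$ vertices. If a branch with at most $k$
vertices contains $u_j$, then $1\le d-j\le |T(u_j)|\le k$, so there are at most
$k$ such branches.
\end{proof}

\begin{definition}[Detours and witnesses]
A \emph{detour} is a walk $D$ in $G'$ from some $u_j$, $j<d$, to $v$. Its
\emph{cost} is $\cost(D)=j+|D|$, the length of the $s$--$v$ walk
$\pi[s,u_j]\circ D$. For $0\le i<d$ and $t\in E(G')$, an
\emph{$(i,t)$-detour} is a detour that starts in $\{u_0,\dots,u_i\}$ and avoids
$t$. It is \emph{optimal} if no $(i,t)$-detour has smaller cost. The pair
$(i,t)$ is a \emph{witness} for an edge $a$ if $(i,t)$-detours exist and all
the optimal ones end with $a$.
\end{definition}

An optimal $(i,t)$-detour is a shortest path from its first vertex to $v$ in
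$G'\setminus\{t\}$. In particular, it is simple.

\begin{lemma}\label{lem:witness}
Every regular edge has a witness.
\end{lemma}

\begin{proof}
Let $a$ be regular, let $F$ be a fault set that makes it essential for $v$, and
let $P$ be a shortest $s$--$v$ path in $G\setminus F$. Let $u_j$ be the last
vertex of $P$, other than $v$, that lies on $\pi$. Since $a$ is not on $\pi$,
the suffix $D=P[u_j,v]$ is a detour, and $\cost(D)\le |P|$.

Consider the two edge-disjoint paths $\pi[u_j,v]$ and $T(u_j)$. Neither is
longer than $D$, and neither ends with $a$, because $a$ is regular. So each of
them contains an edge of $F$, as otherwise it could replace $D$ in $P$. Thus
$F=\{(u_i,u_{i+1}),\,t\}$ for some $i\ge j$ and $t\in E(G')$.

Every $(i,t)$-detour, preceded by the corresponding prefix of $\pi$, is an
$s$--$v$ walk in $G\setminus F$. As $D$ is an $(i,t)$-detour of cost at most
$|P|$, the optimal ones yield shortest $s$--$v$ paths in $G\setminus F$. Hence
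they all end with $a$.
\end{proof}

For every regular edge $a$, fix a witness $(i_a,t_a)$ with $i_a$ \emph{as large
as possible}, and fix an optimal $(i_a,t_a)$-detour $D_a$. Then $D_a$ ends with
$a$, avoids $t_a$, and starts outside $B(a)$.

\begin{observation}\label{obs:basic}
Let $a$ be regular and let $w\ne v$ be a vertex of $D_a$.
\begin{enumerate}
\item[(a)] A detour that starts in $\{u_0,\dots,u_{i_a}\}$, costs at most
$\cost(D_a)$, and does not end with $a$, must contain $t_a$.
\item[(b)] Every shortest $w$--$v$ path in $G'\setminus\{t_a\}$ ends with $a$.
\item[(c)] If $w\notin B(a)$, then $t_a$ lies on $T(w)$.
\end{enumerate}
\end{observation}

\begin{proof}
A counterexample to (a) would be an optimal $(i_a,t_a)$-detour not ending with
$a$. For (b), substituting such a path for $D_a[w,v]$ gives an optimal
$(i_a,t_a)$-detour. For (c), if $T(w)$ avoided $t_a$, it would contradict (b).
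\end{proof}

\subsection{Bounding the overlap of detours}

\begin{lemma}\label{lem:overlap}
Every vertex $w\ne v$ lies on at most $k+2$ of the detours $D_a$.
\end{lemma}

\begin{proof}
We first show that $\depth(t_a)\le k+1$ for every regular $a$. Let $x$ be the
last vertex of $D_a$ outside $B(a)\cup\{v\}$. By
Observation~\ref{obs:basic}(c), $t_a$ lies on $T(x)$. The inner vertices of
$D_a[x,v]$ belong to $B(a)$, so
\[
\depth(t_a)\le |T(x)|\le |D_a[x,v]|\le |B(a)|+1\le k+1 .
\]
Now consider the regular edges $a$ with $w\in D_a$. At most one of them has
$w\in B(a)$. For each of the others, $t_a$ lies on $T(w)$ by
Observation~\ref{obs:basic}(c), and so it is among the last $k+1$ edges of
$T(w)$. Finally, $w$ and $t_a$ determine $a$, by
Observation~\ref{obs:basic}(b).
\end{proof}

\subsection{Bounding the number of detours of equal cost}

\begin{lemma}\label{lem:cost}
No three of the detours $D_a$ have the same cost.
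\end{lemma}

\begin{proof}
We begin by showing that distinct regular edges $a,b$ with
$\cost(D_a)=\cost(D_b)$ have $i_a\ne i_b$. Suppose that $i_a=i_b$. Let $u$ be
the first vertex of $D_b$. By Observation~\ref{obs:basic}(c), $t_b$ lies on
$T(u)$, so it is the first edge of $T(w)$ for some vertex $w\neq v$ of $T(u)$.
The branch containing $w$ also contains $u\in\pi$, and hence $w\notin B(a)$. By
Observation~\ref{obs:basic}(a) applied to $b$, the detour $D_a$ contains $t_b$.
Thus $w\in D_a$ and $t_a\ne t_b$. Observation~\ref{obs:basic}(c) now places
$t_a$ on $T(w)$, which gives $\depth(t_a)<\depth(t_b)$. By symmetry the
opposite inequality holds as well, a contradiction.

Suppose now that $D_a,D_b,D_{b'}$ have the same cost, for three distinct
regular edges. By the above we may assume that $i_a<i_b$ and $i_a<i_{b'}$. By
the maximality of $i_a$, the pair $(i_a+1,t_a)$ is not a witness for $a$. Since
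$D_a$ is an $(i_a+1,t_a)$-detour, there is an optimal $(i_a+1,t_a)$-detour $R$
that does not end with $a$, and $\cost(R)\le\cost(D_a)$. Every suffix of $R$ is
a shortest path in $G'\setminus\{t_a\}$, so by Observation~\ref{obs:basic}(b),
\emph{$R$ and $D_a$ share no vertex except $v$}.

The last edge of $R$ differs from at least one of $b$ and $b'$, say from $b$.
Both $R$ and $D_a$ start in $\{u_0,\dots,u_{i_b}\}$, cost at most $\cost(D_b)$,
and do not end with $b$. By Observation~\ref{obs:basic}(a), both contain the
edge $t_b$. This is impossible, as they share only one vertex.
\end{proof}

\subsection{Bounding the size of the structure}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $m$ be the number of regular edges. Every detour $D$ satisfies
$|D|\ge\cost(D)-d+1\ge1$. By Lemma~\ref{lem:cost}, the positive integers
$\cost(D_a)-d+1$ take each value at most twice, so the $r$-th smallest of them
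is at least $r/2$. The path $D_a$ has exactly $|D_a|$ vertices other than $v$.
Together with Lemma~\ref{lem:overlap}, this gives
\[
\frac{m^2}{4}\;\le\;\sum_{r=1}^{m}\frac r2\;\le\;
\sum_{a\text{ regular}}|D_a|\;\le\; n(k+2)\;=\;k^4+2k^3\;\le\;(k^2+k)^2 .
\]
Hence $m\le 2k^2+2k$. By Observation~\ref{obs:regular}, the number of edges
essential for $v$ is at most $3k^2+3k+1\le 7n^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be a minimal dual failure \FTBFS\ structure. By
Observation~\ref{obs:minimal}, each edge of $H$ is essential in $H$ for one of
the $n$ vertices. Lemma~\ref{lem:main}, applied to $H$, yields
$|E(H)|\le 7n^{5/3}$. Algorithm \Prune\ finds such an $H$ in polynomial time.
\end{proof}

\end{document}
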